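\documentclass[11pt]{amsart}
\usepackage[headings]{fullpage}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\vspan}{\mathrm{Span}}
\newcommand{\KM}{\mathrm{KM}}

\title{On the diameter of the realization space of the cube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Adiprasito, Kalmanovich and Nevo showed that any two combinatorial $d$-cubes are related by at most $8d$ projective and normal transformations, and asked how many are needed to reach the standard cube. We show that the answer is exactly $2d-3$, the Klee--Minty cube being a worst case. For even $d$, this is also the exact bound for two arbitrary cubes. For odd $d$, we show that $2d-1$ transformations suffice, and that $2d-3$ do not when $d=3$. This determines the optimal height of a cubical connector in odd dimensions, and up to one cube in even dimensions. We also show that the dodecahedron is normal-projectively unique.
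\end{abstract}

\maketitle

\section{Introduction}

There are two classical ways to deform a convex polytope while keeping its face lattice. One can apply a projective transformation, or one can slide the facet hyperplanes parallel to themselves, which is called a normal transformation. By a \emph{$d$-cube} we mean any convex polytope combinatorially equivalent to the standard cube $\square^d=[0,1]^d$. For $d\ge3$, neither kind of transformation alone connects all $d$-cubes.

The two kinds together do. Adiprasito, Kalmanovich and Nevo~\cite{AKN} proved that at most $8d$ transformations lead from any $d$-cube to any other. They used this to show that the realization space of the cube is contractible, and to glue cubical polytopes along arbitrary facets. In their concluding section they ask how many transformations are needed to reach the standard cube, and raise the possibility that three suffice in every dimension. We know of no earlier improvement on $8d$, and of no earlier lower bound that grows with $d$.

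Our first result answers their question. The worst case is the Klee--Minty cube~\cite{KM}
\[
\KM_d=\left\{x\in\R^d \;\middle|\; \tfrac13x_{i-1}\le x_i\le 1-\tfrac13x_{i-1}\text{ for }1\le i\le d\right\},\qquad x_0:=0 .
\]

\begin{theorem}[Distance to the standard cube]\label{thm:standard}
Let $d\ge3$.
\begin{enumerate}[(a)]
\item Every $d$-cube can be taken to $\square^d$ by $2d-3$ transformations, $d-2$ normal and $d-1$ projective.
\item Every sequence that takes $\KM_d$ to $\square^d$ has at least $2d-3$ transformations, and at least $d-2$ of them are normal.
\end{enumerate}
\end{theorem}

As in~\cite{AKN}, all intermediate polytopes are bounded cubes. Passing through $\square^d$ would connect two arbitrary cubes in about $4d$ steps. It turns out that half of this is enough.

\begin{theorem}[Distance between two cubes]\label{thm:two}
Let $d\ge3$.
\begin{enumerate}[(a)]
\item If $d$ is even, any two $d$-cubes are related by $2d-3$ transformations, $d-2$ of them normal. Both numbers are optimal.
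\item If $d$ is odd, any two $d$-cubes are related by $2d-1$ transformations, $d-1$ of them normal.
\item There are two $3$-cubes that require at least four transformations, at least two of them normal.
\end{enumerate}
\end{theorem}

By (c), the bounds in (a) do not extend to $d=3$. We do not know whether they extend to odd $d\ge5$. There our upper and lower bounds differ by one normal and one projective transformation.

The connected sum of cubical $d$-polytopes in~\cite{AKN} inserts a tower of $4d$ stacked $d$-cubes between the two facets to be glued. (An earlier connector for $d=4$, which uses adjacent rather than opposite facets of a cube, is due to Schwartz and Ziegler~\cite{SZ}.) Let $\tau(d)$ be the least height of a tower that suffices for every pair of facets.

\begin{theorem}[Shortest towers]\label{thm:towers}
For odd $d\ge5$ we have $\tau(d)=d-3$. For even $d\ge4$ we have $d-3\le\tau(d)\le d-2$, and $\tau(4)=2$.
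\end{theorem}

The proofs use Gale duality. A cube becomes a $(d-1)$-dimensional subspace of $\R^{2d}$, defined up to scaling the coordinates, and a normal transformation exchanges one vector of a basis. Like~\cite{AKN}, we treat one pair of opposite facets at a time. The new point is that once the pairs are scaled by rapidly increasing factors, a basis for one cube can be exchanged directly for a basis for the other. One exchange is saved if the scaling also makes the two subspaces share a vector, and this is where parity enters.

\medskip
\noindent\emph{Outline.} Section~\ref{sec:prelim} sets up the linear algebra. The upper bounds in Theorems~\ref{thm:standard} and~\ref{thm:two} are proved in Section~\ref{sec:upper}, the lower bounds in Section~\ref{sec:lower}, and Theorem~\ref{thm:towers} in Section~\ref{sec:towers}. In Section~\ref{sec:concluding} we answer the question of~\cite{AKN} about the dodecahedron and state what remains open.

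\section{Preliminaries}\label{sec:prelim}

We refer to~\cite{Z} for general facts on polytopes. The description of cubes below is an instance of McMullen's representations~\cite{McM}. It is equivalent to the rainbow configurations with which Castillo, Doolittle, Goeckner, Ross and Ying~\cite{CDGRY} showed that the type cone of a cube is simplicial. Lemma~\ref{lem:generators} is a form of the link between cubes and hidden Minkowski matrices found by Morris and Lawrence~\cite{ML}. We include proofs of what we need. In this section $d\ge2$.

\subsection{Cubes as subspaces}

A {\bf projective transformation} of a polytope $P\subset\R^d$ is an invertible map $x\mapsto(Ax+b)/\ell(x)$, where the affine function $\ell$ is positive on $P$. A {\bf normal transformation} replaces $P$ by a combinatorially equivalent polytope with the same set of outer facet normals. Two consecutive transformations of the same kind can be merged into one.

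Let $\Omega=[d]\times\{+,-\}$. The coordinates $z_i^+,z_i^-$ of a vector $z\in\R^\Omega$ form its $i$-th {\bf pair}. We say that $z$ is positive on pair $i$ if both coordinates are positive, and we use ``negative on'' and ``vanishes on'' in the same way. A vector is {\bf positive} if all its coordinates are, and $|z|$ denotes the maximum norm. A {\bf scaling} is a diagonal matrix $D$ with positive entries $D_\alpha$, $\alpha\in\Omega$.

Write a $d$-cube as $Q=\{x\mid f_\alpha(x)\ge0\text{ for }\alpha\in\Omega\}$, where the $f_\alpha$ are affine functions and $f_i^+,f_i^-$ define opposite facets. Set
\[
K(Q)=\Big\{z\in\R^\Omega\;\Big|\;\sum z_\alpha f_\alpha=0\Big\},\qquad
W(Q)=\Big\{z\in\R^\Omega\;\Big|\;\sum z_\alpha f_\alpha\text{ is constant}\Big\}.
\]
These spaces have dimensions $d-1$ and $d$. Since $Q$ is bounded, $W(Q)$ contains a positive vector. A different choice of the $f_\alpha$ changes both spaces by a scaling and a relabeling that respects the pairs.

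\begin{definition}
For $A\subseteq[d]$, a subspace of $\R^\Omega$ is {\bf $A$-positive} if each of its nonzero vectors is positive on some pair in $A$. A {\bf cube space} is a $[d]$-positive subspace of dimension $d-1$.
\end{definition}

A cube space contains no negative vector, and hence no positive one. For a cube space $K$ and a positive vector $p$, let
\[
Q(K,p)=\{u\in K^\perp\mid u\ge0,\ \langle p,u\rangle=1\}.
\]

\begin{lemma}\label{lem:gale}
\begin{enumerate}[(a)]
\item For every $d$-cube $Q$, the space $K(Q)$ is a cube space.
\item $Q(K,p)$ is a $d$-cube, whose opposite facets are given by $u_i^+=0$ and $u_i^-=0$.
\item If $K=DK(Q)$ for a scaling $D$, then $Q(K,p)$ is projectively equivalent to $Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call $\sigma\subset\Omega$ a transversal if it has one element from each pair. A vector is positive on no pair exactly when it is nonpositive on some transversal.

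(a) Let $z\in K(Q)$ be nonpositive on $\sigma$. There is a vertex of $Q$ at which exactly the $f_\alpha$ with $\alpha\in\sigma$ are positive. Evaluating $\sum z_\alpha f_\alpha$ there shows that $z$ vanishes on $\sigma$. The other $d$ functions are linearly independent, so $z=0$.

(b) For each transversal $\sigma$, the space $K$ projects injectively onto a hyperplane of $\R^\sigma$ that meets the nonpositive orthant only in $0$. This hyperplane has a positive normal vector. So $Q(K,p)$ has exactly one point $u^\sigma$ in $\R^\sigma$, and it is a vertex with support $\sigma$. The average of the $u^\sigma$ is positive, so $Q(K,p)$ has dimension $d$, and each $u^\sigma$ is a simple vertex. The $d$ edges at $u^\sigma$ lie in the spaces $\R^{\sigma\cup\{\alpha\}}$ with $\alpha\notin\sigma$. Hence they end at the vertices $u^{\sigma'}$, where $\sigma'$ differs from $\sigma$ in one pair. The graph of a polytope is connected, so there are no other vertices, and the vertex--facet incidences are those of a cube.

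(c) After rescaling the $f_\alpha$ we may assume that $K=K(Q)$. With $f=(f_\alpha)_{\alpha\in\Omega}$, the map $x\mapsto f(x)/\langle p,f(x)\rangle$ takes $Q$ onto $Q(K,p)$.
\end{proof}

\begin{definition}
Two cube spaces are {\bf adjacent} if they lie in a common $d$-dimensional subspace that contains a positive vector. A {\bf chain of length $s$} is a sequence $K_0,\dots,K_s$ of cube spaces in which consecutive members are adjacent.
\end{definition}

Scalings map chains to chains.

\begin{lemma}\label{lem:chain}
Suppose that a chain of length $s$ joins $DK(Q)$ to $K(Q')$ for some scaling $D$. Then $Q$ can be taken to $Q'$ by $s$ normal and $s+1$ projective transformations.
\end{lemma}

\begin{proof}
Let $W_l$ be a $d$-dimensional space containing $K_{l-1}$, $K_l$ and a positive vector $p_l$. Then $W_l=K_{l-1}+\R p_l=K_l+\R p_l$. So the affine hulls of $Q(K_{l-1},p_l)$ and $Q(K_l,p_l)$ are translates of $W_l^\perp\cong\R^d$. Translated into $W_l^\perp$, both cubes are given by inequalities $u_\alpha\ge\text{const}$, so they differ by a normal transformation. The cubes $Q(K_l,p_l)$ and $Q(K_l,p_{l+1})$ are cross-sections of one cone, so they differ by a projective transformation. Lemma~\ref{lem:gale}(c) supplies the first and last transformations.
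\end{proof}

\subsection{A maximum principle}

\begin{lemma}\label{lem:generators}
Every cube space $K$ contains vectors $g_1,\dots,g_d$, which we call {\bf generators}, with the following properties.
\begin{enumerate}[(a)]
\item The vector $g_j$ is positive on pair $j$ and negative on all other pairs.
\item We have $g_1+\dots+g_d=0$, and any $d-1$ of the $g_j$ form a basis of $K$.
\item There is $\epsilon>0$ such that if $z=\sum h_jg_j$ and $h_i=\max_j h_j$, then $z_i^\pm\ge\epsilon|z|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that no vector of $K$ is negative on all pairs other than $j$. By Gordan's alternative, some nonzero $u\ge0$ in $K^\perp$ vanishes on pair $j$. A multiple of $u$ then lies on two opposite facets of $Q(K,p)$, which is impossible. So such a vector $g_j$ exists. It must be positive on some pair, hence on pair $j$.

Consider a relation $\sum c_jg_j=0$, and suppose that $S=\{j\mid c_j>0\}$ is neither empty nor all of $[d]$. Take a positive $u\in K^\perp$, and let $u_S$ agree with $u$ on the pairs in $S$ and vanish elsewhere. Then $\langle u_S,g_j\rangle<0$ for $j\notin S$, while $\langle u_S,g_j\rangle=-\langle u-u_S,g_j\rangle>0$ for $j\in S$. This gives $\sum c_j\langle u_S,g_j\rangle>0$, a contradiction. The same applies to $-c$, so the coefficients of a nontrivial relation are all positive or all negative. A nontrivial relation exists because $\dim K=d-1$, and (b) follows after rescaling the $g_j$.

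For (c), write $z=\sum_{j\ne i}(h_i-h_j)(-g_j)$. The coefficients are nonnegative, and each $-g_j$ in the sum is positive on pair $i$.
\end{proof}

We record two consequences. First, by (c), a subspace of $K$ is $A$-positive if each of its vectors can be written as $\sum h_jg_j$ with the maximum of $h$ attained in $A$. In particular, $\vspan(g_j\mid j\in B)$ is $(B\cup\{i\})$-positive for every $i\notin B$. The second consequence is the following.

\begin{lemma}\label{lem:allbutone}
Let $F\subset\R^\Omega$ be $S$-positive of dimension $|S|-1\ge1$, and let $k\in S$. Then some vector of $F$ is positive on all pairs in $S\setminus\{k\}$.
\end{lemma}

\begin{proof}
Restriction to the pairs in $S$ maps $F$ isomorphically onto a cube space with $|S|$ pairs. Take the preimage of minus its $k$-th generator.
\end{proof}

\section{Any two $d$-cubes are related by at most $2d-1$ transformations}\label{sec:upper}

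Throughout this section $K$ and $K'$ are cube spaces with generators $g_j$ and $g'_j$, and $D$ is a scaling that depends on a parameter $R\to\infty$. For a partition $[d]=A\sqcup B$ into nonempty sets, let $a$ be the smallest entry of $D$ on the pairs in $A$, and let $b$ be the largest entry on the pairs in $B$. We say that $A$ {\bf dominates} $B$ if $b/a\to0$.

\begin{lemma}\label{lem:mix}
Suppose that $A$ dominates $B$. Let $G'=\vspan(g'_j\mid j\in B)$, and let $F_R$ be subspaces of $\R^\Omega$ that converge to $F$ in the Grassmannian. The following hold for large $R$.
\begin{enumerate}[(a)]
\item If $F$ is $A$-positive of dimension $|A|-1$, then $DF_R+G'$ is a cube space.
\item If $F$ is $(A\cup\{k\})$-positive of dimension $|A|$ for some $k\in B$, then $DF_R+G'$ contains a positive vector.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By compactness there is $\epsilon>0$ such that, for large $R$, every $x\in F_R$ satisfies $x_i^\pm\ge\epsilon|x|$ for some $i\in A$. We may assume that $\epsilon$ also satisfies Lemma~\ref{lem:generators}(c) for $K'$, and that $b<\epsilon^2a$.

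Let $w=Dx+y$ with $x\in F_R$ and $y\in G'$ not both zero, and choose $i$ for $x$ as above. Write $y=\sum h_jg'_j$ with $h=0$ on $A$. If $\max h=0$, then $y_i^\pm\ge\epsilon|y|$, so $w$ is positive on pair $i$. Otherwise $y\neq0$, and $y_j^\pm\ge\epsilon|y|$ for some $j\in B$. If $\epsilon|y|>b|x|$, then $w$ is positive on pair $j$. If not, then $x\ne0$ and $|y|\le b|x|/\epsilon<\epsilon a|x|$, so $w$ is positive on pair $i$.

In all cases $w$ is positive on some pair. In particular $w\neq0$, so the sum $DF_R+G'$ is direct, of dimension $|A|-1+|B|=d-1$.

(b) By Lemma~\ref{lem:allbutone}, some $x\in F$ is positive on all pairs in $A$, and some $y\in G'$ is positive on all pairs in $B$. Choose $x_R\in F_R$ with $x_R\to x$. Then $Dx_R+\sqrt{ab}\,y$ is positive for large $R$, because the first term prevails on $A$ and the second on $B$.
\end{proof}

\begin{proposition}\label{prop:general}
For a suitable scaling $D$, a chain of length $d-1$ joins $DK$ to $K'$.
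\end{proposition}

\begin{proof}
Put $D_j^\pm=R^j$ and
\[
K_l=\vspan(g'_1,\dots,g'_l,\ Dg_{l+2},\dots,Dg_d),\qquad 0\le l\le d-1.
\]
Then $K_0=DK$ and $K_{d-1}=K'$. For $l\ge1$, the set $A=\{l+1,\dots,d\}$ dominates $B=\{1,\dots,l\}$. Lemma~\ref{lem:mix}(a), with $F_R=\vspan(g_{l+2},\dots,g_d)$, shows that $K_l$ is a cube space. The space $K_{l-1}+K_l$ is spanned by the $d$ vectors $g'_1,\dots,g'_l,Dg_{l+1},\dots,Dg_d$. It contains a positive vector by Lemma~\ref{lem:mix}(b), with $F_R=\vspan(g_{l+1},\dots,g_d)$. So $K_{l-1}$ and $K_l$ are adjacent.
\end{proof}

Together with Lemma~\ref{lem:chain}, this proves Theorem~\ref{thm:two}(b).

We now save one step. Call $I\subseteq[d]$ {\bf free} for $K$ if the $2|I|$ coordinates of the pairs in $I$ are linearly independent functions on $K$. Let $m(K)$ be the smallest size of an inclusion-maximal free set. Clearly $2m(K)\le d-1$.

\begin{proposition}\label{prop:save}
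Suppose that $2m(K)\le d-2$ or $2m(K')\le d-2$. Then, after renumbering the pairs of $K$ and of $K'$, a chain of length $d-2$ joins $DK$ to $K'$ for a suitable scaling $D$.
\end{proposition}

\begin{proof}
By symmetry we may assume that $m:=m(K)\le m(K')$. Put $n=d-2$, so that $2m\le n$, and split $\{1,\dots,n\}$ into
\[
J=\{1,\dots,m\},\qquad T=\{m+1,\dots,n-m\},\qquad I=\{n-m+1,\dots,n\}.
\]

\smallskip\noindent{\bf Step 1: numbering the pairs.}
We claim that the pairs of $K$ and of $K'$ can be numbered, and nonzero vectors $z\in K$ and $z'\in K'$ chosen, so that the following hold.
\begin{enumerate}[(i)]
\item The line $\R z$ consists of all $x\in K$ that vanish on the pairs in $I$ and have $x_t^+=0$ for $t\in T$. The line $\R z'$ consists of all $y\in K'$ that vanish on the pairs in $J$ and have $y_t^-=0$ for $t\in T$.
\item For each $t\in T$ there is an identity $x_t^-=\sum_\beta\gamma_{t\beta}x_\beta$ on $K$, where $\beta$ runs over $(t,+)$ and the coordinates of the pairs in $I$.
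\item We have $z=\sum h_jg_j$, where $h$ attains its maximum at $d-1$ and its minimum at $d$. The same holds for $z'$ and the $g'_j$.
\end{enumerate}

Take a maximal free set of size $m$ for $K$, and number its pairs by $I$. The subspace $V\subseteq K$ of vectors vanishing on these pairs has dimension $d-1-2m=|T|+1$. By maximality, the two coordinates of any other pair are linearly dependent on $V$.

Starting from $V$, repeat the following $|T|$ times. Pick a nonzero vector of the current subspace and a pair $t$ on which it is positive, and pass to the hyperplane $x_t^+=0$ of that subspace. No pair is picked twice, and none lies in $I$. We number the chosen pairs by $T$, and let $z$ span the final line. For each $t\in T$, the coordinate $x_t^+$ is not identically zero on $V$. So $x_t^-$ is a multiple of it on $V$, which gives (ii).

Write $z=\sum h_jg_j$. By Lemma~\ref{lem:generators}(c), $z$ is positive on a pair where $h$ is largest and negative on a pair where $h$ is smallest. These two pairs are therefore distinct and not yet numbered. We number them $d-1$ and $d$, and we number the remaining $m$ pairs by $J$.

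Since $m\le m(K')$, there is also a free set of size $m$ for $K'$. We number it by $J$ and proceed in the same way, now passing to the hyperplanes $y_t^-=0$. The $m$ pairs left at the end are numbered by $I$. This proves the claim.

\smallskip\noindent{\bf Step 2: a common vector.}
For $1\le j\le n$ put
\[
D_j^\pm=R^{\,4(j-m)-2\pm1}.
\]
In the list $D_1^-,D_1^+,\dots,D_n^-,D_n^+$, each entry is $R^2$ times the previous one. The entries tend to $0$ on $J$ and to $\infty$ on $T\cup I$.

Consider the $2n$ equations $y_\alpha=D_\alpha x_\alpha$, with $\alpha$ in the pairs $1,\dots,n$, for $(x,y)\in K\oplus K'$. By (ii), they are equivalent to the system
\begin{align*}
y_\alpha&=D_\alpha x_\alpha &&\text{for $\alpha$ in a pair of $J$},\\
x_\alpha&=y_\alpha/D_\alpha &&\text{for $\alpha$ in a pair of $I$, or $\alpha=(t,+)$ with $t\in T$},\\
y_t^-&=\textstyle\sum_\beta\gamma_{t\beta}\,(D_t^-/D_\beta)\,y_\beta &&\text{for $t\in T$}.
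\end{align*}
As $R\to\infty$, all coefficients on the right tend to $0$. By (i), the limiting system has the solution space $\R z\oplus\R z'$. As $\dim(K\oplus K')=2n+2$, it has full rank. The kernel of a surjective linear map depends continuously on the map, so there are solutions $(z_R,z'_R)$ that converge to $(z,z')$.

On the pairs $d-1$ and $d$, define $D_\alpha=(z'_R)_\alpha/(z_R)_\alpha$. By (iii), both $z$ and $z'$ are positive on pair $d-1$ and negative on pair $d$. So these four entries converge to positive limits. For large $R$ we have thus found a scaling $D$ with
\[
Dz_R=z'_R.
\]

\smallskip\noindent{\bf Step 3: the chain.}
Put
\[
K_l=\vspan(z'_R,\ g'_1,\dots,g'_l,\ Dg_{l+1},\dots,Dg_n),\qquad 0\le l\le n.
\]
Since $h_{d-1}\ne h_d$, the vectors $z,g_1,\dots,g_n$ form a basis of $K$. For large $R$, so do $z_R,g_1,\dots,g_n$. Hence $K_0=DK$, and likewise $K_n=K'$.

For $0\le l\le n$, let $F^l=\vspan(z,g_{l+1},\dots,g_n)$, and define $F_R^l$ in the same way with $z_R$ in place of $z$. Then $F_R^l\to F^l$. A vector of $F^l$ has the form $\sum\tilde h_jg_j$, where $\tilde h$ agrees with a multiple of $h$ on $\{1,\dots,l\}\cup\{d-1,d\}$. By (iii), the maximum of $\tilde h$ is attained in $\{l+1,\dots,d\}$. So $F^l$ is $\{l+1,\dots,d\}$-positive, of dimension $d-l-1$.

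Now let $1\le l\le m$. Then $A=\{l+1,\dots,d\}$ dominates $B=\{1,\dots,l\}$. In the notation of Lemma~\ref{lem:mix},
\[
K_l=DF_R^l+G',\qquad K_{l-1}+K_l=DF_R^{l-1}+G'.
\]
By that lemma, the first space is a cube space, and the second contains a positive vector. The second space is spanned by $d$ vectors. Hence $K_0,\dots,K_m$ is a chain.

For $m\le l\le n-1$ we have
\[
D^{-1}K_l=\vspan(z_R,\ g_{l+1},\dots,g_n,\ D^{-1}g'_1,\dots,D^{-1}g'_l).
\]
With respect to $D^{-1}$, the set $\{1,\dots,l\}\cup\{d-1,d\}$ dominates $\{l+1,\dots,n\}$. The two preceding paragraphs used only (iii), convergence and domination. So they apply with $K$ and $K'$ exchanged, $D$ inverted, and the order of $1,\dots,n$ reversed. This shows that $K_n,K_{n-1},\dots,K_m$ is a chain as well, and completes the proof.
\end{proof}

If $d$ is even, the hypothesis of Proposition~\ref{prop:save} always holds. It also holds whenever one of the cubes is $\square^d$, because $z_i^+=z_i^-$ on $K(\square^d)$ and hence $m(K(\square^d))=0$. With Lemma~\ref{lem:chain}, this proves Theorem~\ref{thm:standard}(a) and the upper bound in Theorem~\ref{thm:two}(a).

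\section{Cubes that are far apart}\label{sec:lower}

A normal transformation is only required to preserve the set of facet normals. We first check that it cannot change which facets are opposite.

\begin{lemma}\label{lem:pairs}
If two $d$-cubes $Q$ and $Q'$ have the same outer facet normals, then the same pairs of normals belong to opposite facets.
\end{lemma}

\begin{proof}
We use induction on $d$, the case $d=1$ being trivial. Index the facets of both cubes by their normals, and choose facet functions with the same linear parts. Then $W(Q)=W(Q')$, and this space contains a positive vector $p$.

Write the generators of $K(Q)$ as $g_j=y_j+\lambda_jp$ with $y_j\in K(Q')$. As $\sum g_j=0$, we have $\sum\lambda_j=0$, so $\lambda_j\ge0$ for some $j$. Then $y_j$ is negative outside the $j$-th pair of $Q$. It is positive on some pair of $Q'$, so the $j$-th pair of $Q$ is also a pair of $Q'$.

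The facets of $Q$ and $Q'$ with index $(j,+)$ are parallel $(d-1)$-cubes. Their own facets come from the same $2d-2$ remaining normals, so the induction hypothesis applies to them.
\end{proof}

\begin{lemma}\label{lem:converse}
Suppose that $Q$ is taken to $Q'$ by a sequence with $s$ normal transformations. Given facet functions for $Q$, one can choose facet functions for $Q'$ so that a chain of length $s$ joins $K(Q)$ to $K(Q')$. In particular, $\dim(K(Q)\cap K(Q'))\ge d-1-s$.
\end{lemma}

\begin{proof}
We carry the functions along the sequence. Under a projective transformation $\varphi$ with denominator $\ell$, replace $f_\alpha$ by the affine function $(f_\alpha/\ell)\circ\varphi^{-1}$. This does not change $K$. Under a normal transformation, add a constant to each $f_\alpha$. This does not change $W$, and by Lemma~\ref{lem:pairs} it respects the pairs. So $K$ is replaced by an adjacent cube space. Adjacent cube spaces meet in dimension at least $d-2$, which gives the last claim.
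\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:standard}(b)]
The facet functions of $\KM_d$ are $f_i^+=x_i-\frac13x_{i-1}$ and $f_i^-=1-x_i-\frac13x_{i-1}$. The coefficient of $x_i$ in $\sum z_\alpha f_\alpha$ vanishes for $z\in W(\KM_d)$, which gives
\begin{equation}\label{eq:KM}
z_{i+1}^++z_{i+1}^-=3(z_i^+-z_i^-)\qquad(1\le i<d).
\end{equation}

Let $Q$ be any cube with the facet normals of $\KM_d$, and let $Q'$ be any cube with those of $\square^d$. We may take $K(Q)\subset W(\KM_d)$. Opposite facets of $Q'$ are parallel. So for any choice of facet functions there are $\lambda_i>0$ with $z_i^-=\lambda_iz_i^+$ on $K(Q')$. By~\eqref{eq:KM}, a vector of $K(Q)\cap K(Q')$ is then determined by $z_1^+$, so this intersection has dimension at most $1$. By Lemma~\ref{lem:converse}, every sequence from $Q$ to $Q'$ has at least $d-2$ normal transformations.

Now take a sequence from $\KM_d$ to $\square^d$, and merge consecutive transformations of the same kind. Delete the first transformation if it is normal, and likewise the last. What remains leads from some $Q$ to some $Q'$ as above, so it still has at least $d-2\ge1$ normal transformations. It alternates, and it begins and ends with a projective transformation. So its length is at least $2d-3$.
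\end{proof}

This also gives the optimality in Theorem~\ref{thm:two}(a).

We turn to Theorem~\ref{thm:two}(c), and let $d=3$. For $0<\theta<\pi/6$, let $v_i^\pm\in\R^2$ be the unit vector with argument $2\pi i/3\pm\theta$. For $o\in\R^2$ put
\[
K(\theta,o)=\left\{(\langle\xi,v_\alpha-o\rangle)_{\alpha\in\Omega}\;\middle|\;\xi\in\R^2\right\}.
\]
Every nonzero $\xi$ makes an angle of at most $\pi/3+\theta<\pi/2$ with both vectors of some pair. So $K(\theta,0)$ is a cube space. Let $Q_\theta=Q(K(\theta,0),\mathbf 1)$, where $\mathbf 1$ is the all-ones vector.

\begin{proposition}\label{prop:three}
If $\theta$ is close enough to $\pi/6$, then every sequence that takes $Q_\theta$ to $Q_{\pi/12}$ has at least four transformations, and at least two of them are normal.
\end{proposition}

\begin{proof}
Suppose not. After merging, and inserting identities if necessary, the sequence has the form projective--normal--projective or normal--projective--normal. In both cases, by Lemma~\ref{lem:converse}, some cube with the facet normals of $Q_\theta$ has a cube space $K$ that is adjacent to $K'=K(\pi/12,0)$. Up to scaling and relabeling, $K$ is a hyperplane of $W(Q_\theta)=K(\theta,0)+\R\mathbf 1$ that avoids $\mathbf 1$. So it is $K(\theta,o)$ for some $o$.

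Let $\xi_i$ be the unit vector with argument $2\pi i/3$. The vector of $K(\theta,o)$ given by $-\xi_i$ is positive on some pair, which forces $\langle\xi_i,o\rangle>\cos(2\pi/3-\theta)$. This holds for $i=1,2,3$, so $o\to0$ as $\theta\to\pi/6$.

\smallskip\noindent{\bf Six points on a projective line.}
The vectors $v_\alpha-o$ give six points of $\R P^1$, which we view as a circle of length $\pi$. The sectors spanned by the three pairs give three \emph{arcs}. These are disjoint: otherwise some nonzero vector of $K$ would be neither positive nor negative on two of the pairs, and so both positive and negative on the third. We call the three intervals between the arcs \emph{gaps}. As $\theta\to\pi/6$, the lengths of the arcs tend to $\pi/3$ and those of the gaps to $0$. The space $K'$ has a similar picture, with six fixed distinct points.

In both pictures, the three sectors alternate with their negatives around the origin. Let $z$ be a vector of the cube space with no zero coordinate. Cut the circle at the point where the linear form defining $z$ vanishes, and list the six points in order. Then the sign of $z_\alpha$ changes exactly when a gap is crossed. The list of signs is $\pm({+}{+}{-}{-}{+}{+})$ if the cut is in a gap, and $\pm({-}{+}{+}{-}{-}{+})$ if it is in an arc.

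\smallskip\noindent{\bf Comparing the two pictures.}
Let $W$ be a $3$-dimensional space containing $K$, $K'$ and a positive vector $p$. Replace $K'$ by a generic nearby hyperplane of $W$, which changes its picture arbitrarily little. We may then assume that $K\cap K'=\R z$, where $z$ has no zero coordinate. Write $p=x-y$ with $x\in K$ and $y\in K'$. Neither $x$ nor $y$ is a multiple of $z$, since cube spaces contain no positive vector. The numbers
\[
s_\alpha=x_\alpha/z_\alpha,\qquad s'_\alpha=y_\alpha/z_\alpha
\]
are thus the positions of the six points of $K$ and of $K'$ in affine coordinates on the two projective lines. We use these coordinates to identify the two lines. Since $p$ is positive, $s_\alpha-s'_\alpha$ has the sign of $z_\alpha$.

The runs of equal signs in the two lists consist of the same indices, and they occur in the same order or in reverse order. In the second case $s-s'$ would be monotone from run to run, and could not change sign twice. So the order is the same. Sort the numbers as $s_1<\dots<s_6$ and $s'_1<\dots<s'_6$. Sorting within a run preserves the inequalities between $s$ and $s'$, so the signs of $s_k-s'_k$ form one of the four lists above.

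For a gap $G$ of $K$, let $G^*$ be the closed interval of the circle that remains after removing $G$ and the two arcs next to it. In each of the four cases, some gap $G$ contains two points of $K'$, and $G^*$ contains two more:
\[
\begin{array}{c|c|c|c|c}
\text{signs of }s_k-s'_k & G & \text{in }G & G^* & \text{in }G^*\\ \hline
{+}{+}{-}{-}{+}{+} & [s_4,s_5] & s'_4,\,s'_5 & \R P^1\setminus(s_3,s_6) & s'_1,\,s'_2\\
{-}{-}{+}{+}{-}{-} & [s_2,s_3] & s'_2,\,s'_3 & \R P^1\setminus(s_1,s_4) & s'_5,\,s'_6\\
{-}{+}{+}{-}{-}{+} & [s_5,s_6] & s'_5,\,s'_6 & [s_1,s_4] & s'_2,\,s'_3\\
{+}{-}{-}{+}{+}{-} & [s_3,s_4] & s'_3,\,s'_4 & \R P^1\setminus(s_2,s_5) & s'_1,\,s'_6
\end{array}
\]
Call these points $q_1,q_2\in G$ and $q_3,q_4\in G^*$. With angles measured in the picture of $K$, one of their cross-ratios has absolute value
\[
\frac{\sin\angle(q_1,q_2)\,\sin\angle(q_3,q_4)}{\sin\angle(q_1,q_3)\,\sin\angle(q_2,q_4)}.
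\]
As $\theta\to\pi/6$, this tends to $0$, because the length of $G$ tends to $0$ and its distance from $G^*$ tends to $\pi/3$. But the cross-ratios of four distinct points of $K'$ are bounded away from $0$. This is a contradiction.
\end{proof}

\section{The shortest cubical connector}\label{sec:towers}

Following~\cite{AKN}, a {\bf $d$-tower of height $s$} is a convex polytope glued from $d$-cubes $C_1,\dots,C_s$ as follows. Each $C_l$ has two opposite facets marked bottom and top, the top of $C_l$ is the bottom of $C_{l+1}$, and the unglued facets of the $C_l$ are the facets of the tower. The tower {\bf connects} two $(d-1)$-cubes if they are projectively equivalent to the bottom of $C_1$ and the top of $C_s$, respectively. Thus $\tau(d)$ is the least $s$ such that any two $(d-1)$-cubes are connected by a tower of height $s$.

\begin{proposition}\label{prop:towers}
Let $s\ge1$. Two $(d-1)$-cubes are connected by a tower of height $s$ if and only if they are related by a sequence with at most $s$ normal transformations.
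\end{proposition}

\begin{proof}
The ``if'' part is the construction of~\cite[Section~4]{AKN}. By inserting identities, we may assume that there are exactly $s$ normal transformations. For each of them, place the two cubes involved in parallel hyperplanes. They have the same normal fan by Lemma~\ref{lem:pairs}, so their convex hull is a $d$-cube with these two as opposite facets. By~\cite[Lemma~3.2.4]{RG}, two $d$-polytopes with projectively equivalent facets can be glued along these facets, after a projective transformation of one of them, into a convex polytope that retains all other proper faces. Gluing the $s$ cubes in turn gives the tower.

Conversely, let $f^+$ and $f^-$ define the top and bottom of some $C_l$. The function $f^++f^-$ is positive on $C_l$, and a projective transformation with this denominator makes the two facets parallel. They are then cut out of parallel hyperplanes by the same $2d-2$ affine functions, so they have the same facet normals. Each $C_l$ therefore accounts for one normal transformation.
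\end{proof}

Theorem~\ref{thm:towers} now follows from Theorems~\ref{thm:standard} and~\ref{thm:two}, applied in dimension $d-1$. In particular, the connected sum of~\cite{AKN} can always be formed with a connector of $d-2$ cubes, and with $d-3$ cubes when $d\ge5$ is odd.

\section{Concluding remarks: simple polytopes and odd dimensions}\label{sec:concluding}

A combinatorial type is called $\mathsf{PN}$-unique in~\cite{AKN} if any two of its realizations are related by projective and normal transformations. That paper asks whether the dodecahedron is $\mathsf{PN}$-unique. If no bound on the number of steps is required, this is a question about connectivity.

\begin{proposition}\label{prop:simple}
Two realizations of a simple polytope that lie in the same connected component of its realization space are related by finitely many projective and normal transformations. In particular, every simple $3$-polytope, including the dodecahedron, is $\mathsf{PN}$-unique.
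\end{proposition}

\begin{proof}
Describe a realization $P\subset\R^d$ by its facet functions $f_1,\dots,f_N$. It suffices to show that all nearby realizations can be reached from $P$, since the equivalence classes are then open.

Choose a basis $\ell_0,\dots,\ell_d$ of the affine functions such that each $\ell_j$ is positive on $P$. As $P$ is simple, there is $\delta>0$ with the following property. Whenever all $|t_{kj}|<\delta$, the functions $f_k+\sum_jt_{kj}\ell_j$ define a realization of the same type, on which all $\ell_j$ are positive. These realizations form a neighborhood of $P$.

For fixed $j$, adding $t_{kj}\ell_j$ to each $f_k$ becomes a normal transformation after a projective transformation with denominator $\ell_j$. So $d+1$ such moves reach any realization in the neighborhood.

Finally, by Steinitz's theorem the realization space of a $3$-polytope modulo affine maps is connected; see~\cite{RG}. Affine maps are projective, so the second claim follows.
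\end{proof}

For cubes, the remaining case is that of two arbitrary cubes in odd dimension $d\ge5$. By Proposition~\ref{prop:save}, $d-2$ normal transformations suffice unless all maximal free sets of both cubes have size $(d-1)/2$. This exception includes generic pairs of cubes, and Proposition~\ref{prop:three} shows that it cannot be removed for $d=3$.

\begin{problem}
Let $d\ge5$ be odd. Are any two $d$-cubes related by a sequence with only $d-2$ normal transformations? Equivalently, is $\tau(d+1)=d-2$?
\end{problem}

\end{document}
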